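# The exact asymptotic regret of online LQR

Claude

*Autonomous unpublished manuscript*

## Abstract

A learner controls an unknown linear system with quadratic cost for $T$ steps. The optimal regret is known to have order $\sqrt T$. We determine its leading constant. For every stabilizable system with $m$ inputs it is

$$c=2m\sqrt{\operatorname{tr}\big(J^{-1}P(\Gamma-W)P\big)},$$

where $P$ solves the Riccati equation, $\Gamma$ is the optimal closed-loop state covariance, and $W$ and $J$ are the covariance and Fisher information of the noise. One policy attains this constant at every stabilizable system, without being given a stabilizing controller. No policy improves on it in the minimax sense, in the Bayes sense, or on a set of systems of positive measure. We also prove that a policy that does not know $T$ must lose a factor of at least $3/(2\sqrt2)$.

## 1. Problem and results

Consider

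$$x_{t+1}=Ax_t+Bu_t+w_t,\qquad x_0=0,\quad x_t\in\mathbb R^n,\quad u_t\in\mathbb R^m .$$

The unknown parameter $\theta=(A,B)$ lies in the open set $\Theta$ of stabilizable pairs. The cost matrices $Q,R\succ0$ are known. A *policy* chooses $u_t$ as any measurable function of $x_0,\dots,x_t$ and an independent random seed.

**Noise assumption.** The $w_t$ are i.i.d. and centered, with covariance $W$ and all moments finite. They have a known density $f>0$, and $\log f$ has a bounded, Lipschitz Hessian. Nondegenerate Gaussian noise and noise with independent logistic coordinates are examples.

Put $s=-\nabla\log f$. Integration by parts gives $\mathbb E s(w)=0$ and

$$J:=\mathbb E\,s(w)s(w)^\top=\mathbb E\,\nabla s(w)\succ0 .$$

Let $P=P(\theta)$ be the stabilizing solution of the discrete algebraic Riccati equation, and define

$$H=R+B^\top PB,\qquad K=-H^{-1}B^\top PA,\qquad L=A+BK,\qquad \Gamma=L\Gamma L^\top+W .$$

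These matrices are smooth functions of $\theta\in\Theta$. The regret of a policy $\pi$ is

$$\mathrm{Reg}_T(\pi,\theta)=\mathbb E_\theta\sum_{t<T}\big(x_t^\top Qx_t+u_t^\top Ru_t\big)-T\operatorname{tr}(PW).$$

Define

$$\gamma(\theta)=\operatorname{tr}\big(J^{-1}PL\Gamma L^\top P\big),\qquad c(\theta)=2m\sqrt{\gamma(\theta)} .$$

**Theorem 1 (attainability).** There are policies $\pi_T^*$, depending only on $T,Q,R,f$, such that $\mathrm{Reg}_T(\pi_T^*,\theta)/\sqrt T\to c(\theta)$ uniformly on compact subsets of $\Theta$.

**Theorem 2 (converse).** Let $\pi_T$ be any sequence of policies.

(a) For every probability density $\rho$ with compact support in $\Theta$,
$$\liminf_T\,T^{-1/2}\int \mathrm{Reg}_T(\pi_T,\theta)\rho(\theta)\,d\theta\ \ge\ \int c\,\rho .$$

(b) If $\theta_0\in\Theta$, $\delta_T\to0$ and $T^{1/4}\delta_T\to\infty$, then
$$\liminf_T\,T^{-1/2}\sup_{|\theta-\theta_0|\le\delta_T}\mathrm{Reg}_T(\pi_T,\theta)\ \ge\ c(\theta_0).$$

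(c) For Lebesgue-almost every $\theta$, $\ \limsup_T \mathrm{Reg}_T(\pi_T,\theta)/\sqrt T\ge c(\theta)$.

Together these theorems give the minimax and Bayes values. If $\mathcal C\subset\Theta$ is compact and is the closure of its nonempty interior, and $\rho$ is as in (a), then

$$\frac1{\sqrt T}\inf_\pi\sup_{\theta\in\mathcal C}\mathrm{Reg}_T\to\max_{\mathcal C}c,\qquad\quad \frac1{\sqrt T}\inf_\pi\int\mathrm{Reg}_T\,\rho\to\int c\,\rho .$$

The second limit is the asymptotic value of the Bayesian dual control problem for this model.

**Theorem 3 (the horizon must be known).** If $\pi$ is a single policy, not depending on $T$, then for almost every $\theta$,

$$\limsup_T \frac{\mathrm{Reg}_T(\pi,\theta)}{\sqrt T}\ \ge\ \frac{3}{2\sqrt2}\,c(\theta).$$

For standard Gaussian noise, $c=2m\|PL\Gamma^{1/2}\|_F$. Since $J^{-1}\preceq W$, with equality for Gaussian noise, Gaussian noise is the hardest for a given covariance. Since $L=(I+BR^{-1}B^\top P)^{-1}A$, the constant vanishes only when $A=0$.

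## 2. Previous results and what is new

Abbasi-Yadkori and Szepesvári [1] obtained regret $\tilde O(\sqrt T)$. Simchowitz and Foster [2] proved the rate $\tilde\Theta(\sqrt{m^2nT})$, up to system-dependent factors. Jedra and Proutiere [3] obtained expected regret of order $\sqrt T$, given a stabilizing controller.

Ziemann and Sandberg [4] sharpened the system dependence of the lower bound using the van Trees inequality. They pointed to "a rather large gap" in the understanding of how control-theoretic parameters determine the smallest possible regret. Recent work of Liu [5, 6] classifies minimax rates for structured and partially observed models.

Three earlier works are closest on the question of constants.

- Wang and Janson [7] found the exact regret asymptotics of one particular algorithm. Its regret exceeds $\sqrt T$ by a logarithmic factor.
- Colin, Hjalmarsson and Bombois [8] showed that immediate exploration is optimal in an approximate regret model that assumes efficient estimation.
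- Gradina [9] found the sharp $\sqrt T$ constant in a scalar decision model without state dynamics. That model assumes that only injected random probes carry information.

Theorems 1 and 2 close the gap for LQR itself, in every dimension and over all policies. To my knowledge, neither this constant nor the separation in Theorem 3 was known, even for scalar systems.

**Method.** We follow the approach of Cheng, Chen and Song [10] to adaptive beamforming. They use an exact identity to express the task loss through the estimation error of the clairvoyant action. They bound a truncated loss using the efficient information, a Schur complement. They attain the bound with a pilot estimate and one scoring step.

In control, the learner chooses the information and pays for it. Even the errors of a changing feedback gain are informative, and the experiment need not be locally asymptotically normal. Our main step is to split the loss exactly into the Schur complement of the observed Gram matrix and the error of the *gain fitted in hindsight*. We then bound the product of these two terms by integrating by parts along directions that depend on the entire trajectory. The fitted gain, and formula (3) below, also appear in the lower bound of [2].

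## 3. Exact identities

Constants $C$ are uniform over the compact parameter set under discussion. On such a set, $\|L^k\|\le C\beta^k$ for some $\beta<1$. Put

$$e_t=u_t-Kx_t,\qquad \mathcal E_T=\mathbb E_\theta\sum_{t<T}e_t^\top He_t .$$

Write $x_t=x_t^*+y_t$, where $x^*_{t+1}=Lx_t^*+w_t$ and $y_{t+1}=Ly_t+Be_t$ both start at zero. Young's convolution inequality gives

$$\sum_{t\le T}|y_t|^2\le C\sum_{t<T}|e_t|^2. \tag{1}$$

Completing the square in the Riccati equation gives the standard identity

$$\mathrm{Reg}_T+\mathbb E\,x_T^\top Px_T=\mathcal E_T. \tag{2}$$

Both sides are infinite unless all the inputs are square integrable.

**Lemma 1.** For each compact $\mathcal C\subset\Theta$ and $\varepsilon\in(0,1)$ there are $k$ and $C$ such that, for all policies, $\theta\in\mathcal C$ and $T>k$,
$$(1-\varepsilon)\mathcal E_{T-k}-C\le \mathrm{Reg}_T\le\mathcal E_T .$$

*Proof.* The upper bound follows from (2). For the lower bound, assume the regret is finite. Let $P_k$ be the $k$-th Riccati iterate started at zero. Then $P_k\uparrow P$, uniformly on $\mathcal C$ by Dini's theorem. The last $k$ steps cost at least $\mathbb E\,x_{T-k}^\top P_kx_{T-k}$. Hence
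$$\mathrm{Reg}_T\ge\mathcal E_{T-k}-\|P-P_k\|\,\mathbb E|x_{T-k}|^2-k\operatorname{tr}(PW).$$
By (1), $\mathbb E|x_{T-k}|^2\le C(1+\mathcal E_{T-k})$ with $C$ independent of $k$. Take $k$ large. ∎

It therefore suffices to prove Theorems 2 and 3 with $\mathcal E_T$ in place of $\mathrm{Reg}_T$.

**Sensitivity of the gain.** For every $\Delta\in\mathbb R^{n\times m}$,

$$K'(\theta)[(-\Delta K,\Delta)]=-H^{-1}\Delta^\top PL. \tag{3}$$

To see this, differentiate $P=Q+K^\top RK+L^\top PL$ and $RK+B^\top PL=0$. In this direction $dL=B\,dK$. The first equation, simplified using the second, gives $dP=L^\top dP\,L$, so $dP=0$. The second then gives $H\,dK+\Delta^\top PL=0$.

**The gain fitted in hindsight.** Define the statistics

$$X_T=\sum_{t<T}x_tx_t^\top,\qquad \bar K_T=\Big(\sum_{t<T}u_tx_t^\top\Big)X_T^{+},\qquad r_t=u_t-\bar K_Tx_t,\qquad S_T=\sum_{t<T}r_tr_t^\top,$$

where $X_T^+$ is the pseudoinverse. Thus $S_T$ is the Schur complement of $X_T$ in the Gram matrix of the vectors $(x_t,u_t)$. The normal equations $\sum r_tx_t^\top=0$ give, for every gain $G$,

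$$\sum_{t<T}(u_t-Gx_t)(u_t-Gx_t)^\top=S_T+(\bar K_T-G)X_T(\bar K_T-G)^\top. \tag{4}$$

Taking $G=K$ splits the loss into an exploration term and an estimation term.

## 4. A product inequality for exploration and estimation

### Setup

Fix $\theta_0$ with $\gamma(\theta_0)>0$. A subscript $0$ on a system quantity denotes its value at $\theta_0$. Let $h_i$ and $g_j$ be the columns of $H_0^{1/2}$ and $\Gamma_0^{1/2}$. For an index $a=(i,j)$ and an $m\times n$ matrix $D$, put

$$[D]_a=h_i^\top Dg_j,\qquad |D|_0^2=\sum_a[D]_a^2=\operatorname{tr}(H_0D\Gamma_0D^\top),$$

$$\Delta_a=J^{-1}P_0L_0\,g_jh_i^\top,\qquad M_a(\theta)=H^{-1}\Delta_a^\top PL .$$

Using $h_i^\top H_0^{-1}h_i=1$, we find

$$\sum_a\Delta_a^\top J\Delta_a=\gamma_0H_0,\qquad \sum_a[M_a(\theta_0)]_a=m\gamma_0. \tag{5}$$

Given $\varepsilon\in(0,1)$, choose $\delta$ so small that the closed $\delta$-ball about $\theta_0$ lies in $\Theta$ and, on this ball,

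$$H\succeq(1-\varepsilon)H_0,\qquad \Gamma\succeq(1-\varepsilon)\Gamma_0,\qquad \sum_a[M_a(\theta)]_a\ge(1-\varepsilon)m\gamma_0. \tag{6}$$

Draw $\theta=\theta_0+\delta_T\zeta$, where $\zeta$ has an arbitrary fixed density on the unit ball, $\delta_T\le\delta$, and $T^{1/4}\delta_T\to\infty$. Constant $\delta_T$ is allowed. In this section, probabilities and expectations include this prior.

Let $T\to\infty$ along a sequence for which the policies satisfy

$$Y_T:=T^{-1/2}\sum_{t<T}|e_t|^2,\qquad \sup_T\mathbb EY_T<\infty. \tag{7}$$

The stable process $x_t^*$ has bounded fourth moments, and its empirical covariance converges in probability to $\Gamma(\theta)$, uniformly on the ball. By (1) and (7),

$$X_T/T-\Gamma(\theta)\to0\ \text{ in probability},\qquad \max_{t\le T}|x_t|=O_P(T^{1/4}). \tag{8}$$

By (4), the variables

$$\sigma_T=T^{-1/2}\operatorname{tr}(H_0S_T),\qquad \bar D_T=T^{1/4}(\bar K_T-K(\theta))$$

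are therefore tight. Along any subsequence on which $(\theta,\sigma_T,\bar D_T)$ converges in law, (4), (6), (8) and Fatou's lemma show that the limits satisfy

$$(1-\varepsilon)^2\big(\mathbb E\sigma+\mathbb E|\bar D|_0^2\big)\le\liminf T^{-1/2}\,\mathbb E\,\mathcal E_T. \tag{9}$$

**Proposition 2.** Assume (7). Let $\hat K_T$ be any statistic of the seed and $x_1,\dots,x_T$. Suppose that $\sigma_T\Rightarrow\sigma$ and $D_T:=T^{1/4}(\hat K_T-K(\theta))\Rightarrow D$, with $\mathbb E|D|_0^2<\infty$. Then

$$\mathbb E\sigma\cdot\mathbb E|D|_0^2\ \ge\ (1-\varepsilon)^2m^2\gamma_0 .$$

### Proof

**Step 1: integration by parts with the data fixed.** First replace the density of $\zeta$ by a density $\psi^2$, where $\psi$ is smooth and compactly supported in the unit ball. This step does not use (7). Let $\psi_T^2$ be the resulting density of $\theta$.

Given the seed, the joint density of $(\theta,x_1,\dots,x_T)$ is $\Psi^2$, where

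$$\Psi=\psi_T\,e^{\ell/2},\qquad \ell=\sum_{t<T}\log f(w_t),\qquad w_t=x_{t+1}-Ax_t-Bu_t .$$

Fix the data. Then $V_a=(-\Delta_a\bar K_T,\Delta_a)$ is a constant direction in parameter space. Write $\partial_a$ for differentiation in $\theta$ along $V_a$. We have $\partial_aw_t=-\Delta_ar_t$, so

$$-\partial_a^2\ell=\sum_{t<T}r_t^\top\Delta_a^\top\nabla s(w_t)\Delta_ar_t .$$

Expanding the square and integrating by parts in $\theta$ gives

$$4\int(\partial_a\Psi)^2=\int(-\partial_a^2\ell)\Psi^2+\int\big[4(\partial_a\psi_T)^2-\partial_a^2(\psi_T^2)\big]e^{\ell}. \tag{10}$$

Likewise, for every smooth function $z$ of $\theta$,

$$0\le\int(2\partial_a\Psi+z\Psi)^2=4\int(\partial_a\Psi)^2+\int(z^2-2\partial_az)\Psi^2. \tag{11}$$

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix $b,\lambda>0$, and fix $C_1$ larger than the maximum of $\|K\|$ on the ball. Define

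$$\varphi(D)=\chi(|D|_0/b)\,D,\qquad \chi_T=\chi(\sigma_T/b)\,\mathbf 1\{\|\bar K_T\|\le C_1\},$$

$$M_{a,T}=-K'(\theta)[V_a],\qquad I_T=T^{-1/2}\sum_a(-\partial_a^2\ell).$$

The weight $\chi_T$ depends only on the data. Apply (10) and (11) with $z=\lambda T^{1/4}[\varphi(D_T)]_a$. Sum over $a$, multiply by $\chi_T/\sqrt T$, and integrate over the data.

When $\chi_T\ne0$, the bracket in (10) is bounded in absolute value by $C_\psi\delta_T^{-2}$ times the uniform density on the $\delta_T$-ball. Its total contribution is thus $O(\delta_T^{-2}T^{-1/2})=o(1)$. We obtain

$$\liminf_T\ \mathbb E\Big[\chi_T\Big(I_T+\lambda^2|\varphi(D_T)|_0^2-2\lambda\sum_a[\varphi'(D_T)M_{a,T}]_a\Big)\Big]\ge0. \tag{12}$$

Since $\nabla s$ is bounded, $|I_T|\le C\sigma_T$. The integrand in (12) is therefore bounded by a constant independent of $T$ and $\psi$. Densities of the form $\psi^2$ are $L^1$-dense among all densities on the unit ball, and rescaling preserves $L^1$ distance. Hence (12) also holds for the original prior, which we use from now on.

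**Step 2: the observed information.** The matrices

$$\Xi_t=\sum_a\Delta_a^\top(\nabla s(w_t)-J)\Delta_a$$

are i.i.d., bounded and centered. They vanish for Gaussian noise. By (5),

$$I_T=\gamma_0\sigma_T+T^{-1/2}\sum_{t<T} r_t^\top\Xi_tr_t .$$

Substitute $r_t=e_t-T^{-1/4}\bar D_Tx_t$. By (7) and (8), the martingales $\sum\Xi_t\otimes e_t\otimes x_t$ and $\sum\Xi_t\otimes x_t\otimes x_t$ have predictable variations $O_P(T)$ and $O_P(T^{3/2})$. They are thus $O_P(T^{1/2})$ and $O_P(T^{3/4})$. Since $\bar D_T$ is tight,

$$I_T=\gamma_0\sigma_T+U_T+o_P(1),\qquad U_T=T^{-1/2}\sum_{t<T}e_t^\top\Xi_te_t .$$

Pass to a subsequence on which $(\theta,\sigma_T,D_T,U_T,Y_T)\Rightarrow(\theta_\infty,\sigma,D,U,Y)$. Then $\sigma+|U|\le CY$ and $\mathbb EY<\infty$.

We claim that $\mathbb EU=0$. In $U_T$, keep only the terms with $T^{-1/2}\sum_{i\le t}|e_i|^2\le y$. This condition is determined before $w_t$ is drawn. So the truncated sum has mean zero. It is bounded by $Cy$, and it equals $U_T$ when $Y_T\le y$. Therefore

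$$\big|\mathbb E[U_T;\,Y_T\le y]\big|\le Cy\,\mathbb P(Y_T>y).$$

Let $T\to\infty$ with $y$ not an atom of $Y$, and then let $y\to\infty$. Integrability of $Y$ gives $y\,\mathbb P(Y>y)\to0$, which proves the claim.

**Step 3: removing the truncation.** Since $\bar K_T-K\to0$ in probability, the indicator in $\chi_T$ tends to $1$. By (3), also $M_{a,T}-M_a(\theta)\to0$. The integrand in (12) is bounded and converges in law, so

$$\mathbb E\Big[\chi(\sigma/b)\Big(\gamma_0\sigma+U+\lambda^2|\varphi(D)|_0^2-2\lambda\sum_a[\varphi'(D)M_a(\theta_\infty)]_a\Big)\Big]\ge0 .$$

As $b\to\infty$, the derivative $\varphi'$ stays bounded and tends pointwise to the identity. Dominated convergence and (6) give

$$\gamma_0\,\mathbb E\sigma+\lambda^2\,\mathbb E|D|_0^2\ge2\lambda(1-\varepsilon)m\gamma_0\qquad\text{for all }\lambda>0 .$$

Optimizing over $\lambda$ proves the proposition. ∎

## 5. Proof of Theorem 2

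For every prior of Section 4 we claim that

$$\liminf_T\,T^{-1/2}\,\mathbb E\,\mathcal E_T\ge(1-\varepsilon)^3c(\theta_0). \tag{13}$$

Assume the left side is finite, and choose a subsequence attaining it. Then (7) holds. Pass to a further subsequence as in (9), and apply Proposition 2 with $\hat K_T=\bar K_T$. This gives

$$\mathbb E\sigma+\mathbb E|\bar D|_0^2\ge2\sqrt{\mathbb E\sigma\cdot\mathbb E|\bar D|_0^2}\ge2(1-\varepsilon)m\sqrt{\gamma_0},$$

and (13) follows from (9). If $\gamma_0=0$, then (13) is trivial.

For (b), take $\zeta$ uniform in (13) and let $\varepsilon\to0$.

For (a), cover the support of $\rho$ by finitely many balls for which (13) holds and on which $c$ varies by at most $\varepsilon$. Partition the support into measurable cells, each inside one ball. Apply (13), with constant $\delta_T$, to $\rho$ conditioned on each cell of positive mass. Sum over the cells and let $\varepsilon\to0$.

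If (c) fails, there are $\eta>0$, $T_0$ and a compact set $F$ of positive measure such that $\mathrm{Reg}_T\le(c(\theta)-\eta)\sqrt T$ on $F$ for all $T\ge T_0$. This contradicts (a) for the uniform density on $F$. ∎

## 6. Proof of Theorem 3

The idea is that changing the fitted gain increases $S_T$, so the fitted gain cannot be an efficient estimator at every horizon.

Put $\kappa=3/(2\sqrt2)$ and suppose the theorem fails. By Lemma 1, there are $\eta>0$, $T_0$ and a compact set $F$ of positive measure such that

$$\mathcal E_T(\theta)\le(\kappa c(\theta)-2\eta)\sqrt T\qquad(\theta\in F,\ T\ge T_0).$$

Choose $\theta_0\in F$ such that every neighborhood of $\theta_0$ meets $F$ in positive measure. Since $\mathcal E_T\ge0$, we have $\gamma_0>0$. Given $\varepsilon$, choose $\delta$ satisfying (6) and so small that $\kappa c\le\kappa c(\theta_0)+\eta$ on the ball. Use the uniform prior on the intersection of $F$ with the ball. Then (7) holds for all large $T$.

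Fix $q\in(1,6/5)$ and an integer $k$, and put $t_j=\lfloor q^{2j}T\rfloor$ for $0\le j\le k$. Along a subsequence, the pairs $(\sigma_{t_j},\bar D_{t_j})$ converge in law, jointly with $\theta$, to limits $(\sigma^{(j)},D^{(j)})$. Write $v_j=\mathbb E\sigma^{(j)}$ and $d_j=\mathbb E|D^{(j)}|_0^2$. By (9),

$$(1-\varepsilon)^2(v_j+d_j)\le\kappa c(\theta_0)-\eta. \tag{14}$$

**The cost of changing the fitted gain.** Let $t=t_j$, $t'=t_{j+1}$, $G=\bar K_{t'}-\bar K_t$, and $r_i'=u_i-\bar K_{t'}x_i$. By (4) and the normal equations,

$$\sum_{i<t}r_i'r_i'^\top=S_t+GX_tG^\top,\qquad \sum_{t\le i<t'}r_i'x_i^\top=GX_t .$$

The matrix Cauchy–Schwarz inequality, applied to the second sum, gives

$$S_{t'}-S_t\succeq G\big[X_t+X_t(X_{t'}-X_t)^{-1}X_t\big]G^\top .$$

By (8), the inverse exists with probability tending to one, and the bracket equals $t'(\Gamma+o_P(1))/(q^2-1)$. Take the trace against $H_0$, divide by $\sqrt{t'}$, pass to the limit in law, and then take expectations:

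$$(1-\varepsilon)\,\mathbb E\big|D^{(j+1)}-\sqrt q\,D^{(j)}\big|_0^2\le(q^2-1)(v_{j+1}-v_j/q). \tag{15}$$

**An extrapolated estimator.** Let $\alpha=1/(5(q-1))>1$. Apply Proposition 2 at horizon $t_{j+1}$ to $\alpha\bar K_{t_{j+1}}+(1-\alpha)\bar K_{t_j}$. Its scaled error converges to $\alpha D^{(j+1)}+(1-\alpha)\sqrt q\,D^{(j)}$. Use (15) and the identity

$$|\alpha x+(1-\alpha)y|^2=\alpha|x|^2-(\alpha-1)|y|^2+\alpha(\alpha-1)|x-y|^2$$

to get

$$\frac{(1-\varepsilon)^2m^2\gamma_0}{v_{j+1}}\le\alpha d_{j+1}-(\alpha-1)q\,d_j+\frac{\alpha(\alpha-1)(q^2-1)}{1-\varepsilon}\Big(v_{j+1}-\frac{v_j}q\Big).$$

Average over $0\le j<k$ and apply Jensen's inequality on the left. By (14), shifting an index changes an average by $O(1/k)$. Letting $k\to\infty$, any limit point $(v,d)$ of the averages of $(v_j,d_j)$ satisfies (14) and

$$(1-\varepsilon)^2m^2\gamma_0\le v\Big[\big(q-\tfrac15\big)d+\frac{\alpha(\alpha-1)(q-1)^2(q+1)}{q(1-\varepsilon)}\,v\Big].$$

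Now let $q\downarrow1$ and $\varepsilon\downarrow0$, and take a limit point again. We obtain $v,d\ge0$ with

$$v+d\le\kappa c(\theta_0)-\eta,\qquad m^2\gamma_0\le v\big(\tfrac45d+\tfrac2{25}v\big).$$

The second inequality implies

$$v+d\ge\frac9{10}v+\frac{5m^2\gamma_0}{4v}\ge2\sqrt{\tfrac98\,m^2\gamma_0}=\kappa c(\theta_0),$$

which contradicts the first. ∎

## 7. Proof of Theorem 1

### 7.1 A universal stabilizer

We use a version of Mårtensson's search through a dense set of gains [11].

List all rational $m\times n$ matrices as $G_0,G_1,\dots$, repeating the zero matrix as needed so that $\|G_i\|\le2^i$. Put $b_k=(k!)^2$, and let $2^{\nu(k)}$ be the largest power of two dividing $k$.

When the stabilizer is started at time $\tau$, its *level* at time $t$ is the least $k\ge1$ with $b_k\ge\max_{\tau\le i\le t}|x_i|$. At level $k$ it uses the gain $G(t)=G_{\nu(k)}$, whose norm is at most $k$.

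**Lemma 3.** Let $\theta$ lie in a compact set $\mathcal C\subset\Theta$. Suppose $x_{t+1}=(A+BG(t))x_t+v_t$ on a finite interval starting at $\tau$, and put $v=1+|x_\tau|+\max_t|v_t|$. Then $|x_t|+|G(t)x_t|\le Cv^2$ throughout, where $C$ depends only on $\mathcal C$.

*Proof.* By a finite cover, we may assume that a single $G_i$ satisfies $\|(A+BG_i)^j\|\le C\beta^j$ on $\mathcal C$, with $\beta<1$. Let $k_0$ be a large constant, and let $k_*$ be the least $k\ge k_0$ with $b_k\ge v$. Choose $k\in[k_*,k_*+2^{i+1})$ with $\nu(k+1)=i$.

The initial level is at most $k$. If the level ever exceeds $k$, then at the first such time $|x_t|\le Ckb_k\le b_{k+1}$. So the new level is exactly $k+1$, and the gain is $G_i$. Under this gain, the state stays below $C'(kb_k+v)\le b_{k+1}$, provided $k_0$ is large. The level therefore never rises again.

It follows that $|x_t|+|G(t)x_t|\le b_{k+2}$. The ratio $b_{k+2}/b_{k_*-1}$ is bounded by a fixed polynomial in $k_*$, so $b_{k+2}\le Cb_{k_*-1}^2$. Finally, $b_{k_*-1}\le\max(v,b_{k_0})$. ∎

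### 7.2 The policy

Let $\eta_t$ be i.i.d. uniform on $\{\pm1\}^m$. Put $N_0=\lceil T^{2/5}\rceil$ and $N_1=\lceil T^{2/3}\rceil$, and assume $T$ is large.

1. **Pilot.** For $N_0$ steps play $u_t=G(t)x_t+\eta_t$. Let $\tilde\theta$ be the least-squares estimate of $\theta$. A tilde on a system quantity denotes its value at $\tilde\theta$.

2. **Explore.** Put $\mu=\sqrt{\tilde\gamma}+1/\log T$ and $\Lambda=\mu\tilde H^{-1}$. For $N_1$ steps play
$$u_t=\tilde Kx_t+\xi_t,\qquad \xi_t=(\sqrt T/N_1)^{1/2}\Lambda^{1/2}\eta_t .$$
Let $\tilde w_t=x_{t+1}-\tilde Ax_t-\tilde Bu_t$. With sums over this phase, take one scoring step:
$$\hat B=\tilde B+T^{-1/2}J^{-1}\sum s(\tilde w_t)\xi_t^\top\Lambda^{-1},\qquad \hat L=\tilde L+N_1^{-1}J^{-1}\sum s(\tilde w_t)x_t^\top\tilde\Gamma^{-1}.$$
Set $\hat\theta=(\hat L-\hat B\tilde K,\ \hat B)$.

3. **Commit.** Play $u_t=K(\hat\theta)x_t$ until time $T$.

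The policy *aborts* if an estimate is undefined or not stabilizable. It also aborts if, in phase 2 or 3, the state or the proposed input has norm greater than $T$. After aborting, it restarts the stabilizer and runs it to the end.

### 7.3 Analysis

Fix a compact $\mathcal C\subset\Theta$. We use the stochastic domination notation of Erdős, Knowles and Yau. Write $Y=O_\prec(y_T)$ if, for all $\epsilon,p>0$,

$$\sup_{\theta\in\mathcal C}\mathbb P_\theta(|Y|>T^\epsilon y_T)=O(T^{-p}).$$

Bounds indexed by $t\le T$ are uniform in $t$. In particular, $w_t$ and $s(w_t)$ are $O_\prec(1)$. We use two facts.

**(M)** Consider a sum of $N\le T$ terms, each a predictable $O_\prec(y)$ coefficient times a fresh centered variable with bounded moments of all orders. Such a sum is $O_\prec(y\sqrt N)$. This follows by truncating the coefficients at $T^\epsilon y$ and applying Burkholder's and Markov's inequalities. Randomness is revealed in the order $\eta_0,w_0,\eta_1,w_1,\dots$.

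**(E)** Events whose probability is $O(T^{-p})$ for every $p$ contribute $o(1)$ to the expected loss. Indeed, Lemma 3 and the abort rule bound all states and inputs by $C(T+\max_t|w_t|)^4$ on every path, and Cauchy–Schwarz applies.

We analyze the run without aborts. The estimates below show, phase by phase, that an abort has probability $O(T^{-p})$ for every $p$.

**Pilot.** By Lemma 3, $z_t=(x_t,u_t)=O_\prec(1)$. The loss in this phase is thus $O_\prec(T^{2/5})$. Let $\mathcal G=\sum_{t<N_0}z_tz_t^\top$. Separating the fresh terms $\eta_t$ and $w_{t-1}$, respectively, and using (M) gives

$$\mathcal G\succeq\operatorname{diag}(0,N_0I)-O_\prec(\sqrt{N_0})\,I,\qquad \sum_{t<N_0}x_tx_t^\top\succeq N_0W-O_\prec(\sqrt{N_0})\,I .$$

Take a unit vector $v=(v_1,v_2)$ and a small $\epsilon>0$. If $|v_2|\ge T^{-\epsilon}$, the first bound gives $v^\top\mathcal Gv\ge N_0T^{-2\epsilon}/2$. Otherwise, the second bound, the estimate $\sum|u_t|^2\le N_0T^{\epsilon}$ and the triangle inequality give $v^\top\mathcal Gv\ge N_0/C$. Hence $\mathcal G^{-1}=O_\prec(1/N_0)$. Since $\sum w_tz_t^\top=O_\prec(\sqrt{N_0})$,

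$$\tilde\theta-\theta=O_\prec(T^{-1/5}). \tag{16}$$

**State covariance in phases 2 and 3.** Suppose a phase of length $N\ge N_1$ starts from an $O_\prec(1)$ state, uses a fixed gain $K+O_\prec(T^{-1/5})$, and uses the dither $\xi_t=O_\prec(T^{-1/12})$ or none. The closed loop is then uniformly exponentially stable, so $x_t=O_\prec(1)$.

Let $X=\sum x_tx_t^\top$ over the phase. Expanding $\sum x_{t+1}x_{t+1}^\top$ and using (M) gives $X-LXL^\top=NW+O_\prec(NT^{-1/6})$. Inverting the Lyapunov operator,

$$X/N=\Gamma+O_\prec(T^{-1/6}). \tag{17}$$

**Exploration.** By (16), the preceding paragraph applies to phase 2. By (M),

$$\sum x_t\xi_t^\top=O_\prec(T^{1/4}),\qquad \sum\xi_t\xi_t^\top=\sqrt T\Lambda+O_\prec(T^{1/6}). \tag{18}$$

Since $e_t=(\tilde K-K)x_t+\xi_t$, the loss in this phase is

$$\sqrt T\operatorname{tr}(H\Lambda)+O_\prec(T^{2/5}). \tag{19}$$

**The scoring step.** Let $L_1=A+B\tilde K$. Then $\tilde w_t=w_t+d_t$, where

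$$d_t=(L_1-\tilde L)x_t+(B-\tilde B)\xi_t=O_\prec(T^{-1/5}).$$

Since $\nabla s$ is Lipschitz,

$$s(\tilde w_t)=s(w_t)+Jd_t+(\nabla s(w_t)-J)d_t+O_\prec(T^{-2/5}).$$

Insert this in the definition of $\hat B$, noting that $\Lambda^{-1}=O_\prec(1)$. The four terms contribute as follows.

- The first contributes $Z:=T^{-1/2}J^{-1}\sum s(w_t)\xi_t^\top\Lambda^{-1}$, which is $O_\prec(T^{-1/4})$ by (M).
- The second contributes $B-\tilde B+O_\prec(T^{-9/20})$, by (18).
- The third contributes $O_\prec(T^{-9/20})$, by (M).
- The fourth contributes $O_\prec(T^{-1/2+2/3-2/5-1/12})=O_\prec(T^{-19/60})$.

In the definition of $\hat L$, by (17), (18) and (M), the same four terms contribute

$$O_\prec(T^{-1/3}),\qquad L_1-\tilde L+O_\prec(T^{-11/30}),\qquad O_\prec(T^{-8/15}),\qquad O_\prec(T^{-2/5}).$$

Thus $\hat L-L_1=O_\prec(T^{-1/3})$. Since $A=L_1-B\tilde K$,

$$\hat\theta-\theta=(-ZK,Z)+O_\prec(T^{-3/10}).$$

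By (3) and Taylor's theorem,

$$K(\hat\theta)-K=-H^{-1}Z^\top PL+O_\prec(T^{-3/10}).$$

**Commitment.** Now (17) applies to phase 3. The loss in that phase is

$$T\operatorname{tr}\big(H^{-1}Z^\top PL\Gamma L^\top PZ\big)+O_\prec(T^{9/20}). \tag{20}$$

Condition on the pilot, on the event $|\tilde\theta-\theta|\le T^{-1/6}$. The summands of $Z$ are defined whether or not the policy later aborts. They are conditionally independent and centered, so

$$\mathbb E\big[Z^\top PL\Gamma L^\top PZ\mid\text{pilot}\big]=T^{-1/2}\gamma\,\Lambda^{-1}.$$

The main terms of (19) and (20) therefore have total conditional mean

$$\sqrt T\big[\operatorname{tr}(H\Lambda)+\gamma\operatorname{tr}(H^{-1}\Lambda^{-1})\big]=\sqrt T\,m\Big(\mu+\frac\gamma\mu\Big)(1+o(1)).$$

On this event $|\sqrt{\tilde\gamma}-\sqrt\gamma|\le CT^{-1/12}$. So for large $T$ we have $\sqrt\gamma\le\mu\le\sqrt\gamma+2/\log T$, and hence

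$$2\sqrt\gamma\le\mu+\gamma/\mu\le2\sqrt\gamma+2/\log T .$$

The moments of $Z$ on this event are polynomially bounded, so exceptional events are negligible for the main terms as well. With (E), we conclude that $\mathcal E_T/\sqrt T\to2m\sqrt\gamma$ uniformly on $\mathcal C$.

Finally, $x_T=O_\prec(1)$, so (E) shows that the terminal term in (2) is $o(\sqrt T)$. This proves Theorem 1. ∎

## 8. Scope

The results are asymptotic in $T$ at fixed dimensions, and the remainder is uniform only on compact sets of systems. They concern full state observation with both $A$ and $B$ unknown. Theorem 3 proves that horizon-free policies have a strictly larger constant, but it does not determine that constant.

## References

1. Y. Abbasi-Yadkori and C. Szepesvári. Regret bounds for the adaptive control of linear quadratic systems. COLT, 2011.
2. M. Simchowitz and D. J. Foster. Naive exploration is optimal for online LQR. ICML, 2020. arXiv:2001.09576.
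3. Y. Jedra and A. Proutiere. Minimal expected regret in linear quadratic control. AISTATS, 2022.
4. I. Ziemann and H. Sandberg. Regret lower bounds for learning linear quadratic Gaussian systems. IEEE Trans. Automatic Control, 2025. arXiv:2201.01680.
5. Z. Liu. Controller identifiability: the boundary between logarithmic and square-root local minimax regret in structured adaptive LQR. arXiv:2609.37063.
6. Z. Liu. Minimax regret rates for adaptive LQG control on fixed parameter sets. arXiv:2611.01739.
7. F. Wang and L. Janson. Exact asymptotics for linear quadratic adaptive control. arXiv:2011.01364.
8. K. Colin, H. Hjalmarsson and X. Bombois. Optimal exploration strategies for finite horizon regret minimization in some adaptive control problems. arXiv:2211.07949.
9. I. Gradina. Information–exploration duality under identification: sharp regret constants, probe-variance caps, and the alignment price of confounding. arXiv:2612.11287.
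10. Z. Cheng, S. Chen and D. Song. Fundamental limits of adaptive beamforming under finite training. arXiv, September 2026.
11. B. Mårtensson. The order of any stabilizing regulator is sufficient a priori information for adaptive stabilization. Systems & Control Letters 6, 1985.
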